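# Axiomatizing a Team Logic That Captures NP

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a family of dependency atoms, definable in independence logic, whose logic has a sound and complete proof system, is compact, and captures NP on finite structures with built-in order and BIT. The semantics is the standard lax team semantics. Completeness extends to Boolean combinations of formulas and to arbitrary premises from dependence or independence logic. The same method gives a compact and axiomatizable fragment of second-order logic that captures the polynomial hierarchy.

The main step is a construction, in ZFC, of nonstandard models in which every table that passes the local tests for a low-degree polynomial is internal.

*Keywords and phrases:* axiomatization, compactness, dependence logic, team logic, descriptive complexity

## 1 Introduction

First-order logic $\mathsf{FO}$ has a complete proof system, but on finite structures it cannot express parity, even with built-in arithmetic [6]. Existential second-order logic $\Sigma^1_1$ expresses every property in NP [5], but its valid sentences are not recursively enumerable. Team semantics provides many logics between these two, and it is natural to ask how expressive such a logic can be while remaining axiomatizable.

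Team semantics is due to Hodges [13] and evaluates formulas on sets of assignments. Väänänen's *dependence logic* [26] and Grädel and Väänänen's *independence logic* [11] add atoms that relate the members of such a set to each other. On sentences both logics are equivalent to $\Sigma^1_1$, so neither is axiomatizable. Ciardelli and Kontinen [2] recently proved the same negative result for inquisitive first-order logic.

Research has therefore concentrated on partial axiomatizations. Kontinen and Väänänen [15] axiomatized the first-order consequences of dependence logic, and Hannula [12] did so for independence logic. Yang [27] extended these results to conclusions that define first-order properties of teams. Kontinen and Yang [16] gave a complete logic for all such properties. Engström, Kontinen and Väänänen [4] added the quantifier "uncountably many". Galliani [8] obtained completeness by passing to a Henkin-style semantics.

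Lück [18] axiomatized $\mathsf{FO}(\sim)$, team logic with Boolean negation and without dependence atoms, by showing that it collapses to the Boolean closure $\mathcal B(\mathsf{FO})$. He suggested that reasoning about teams is axiomatizable only as long as dependencies inside a team cannot be expressed. He left aside the question whether logics without such a collapse can be axiomatized. The logic of [16] does not collapse, but it is still elementary. To our knowledge, every known completeness theorem for the standard semantics of these logics concerns conclusions that are first-order on finite structures.

### Contribution

We show that an axiomatizable team logic can have, on finite structures with arithmetic, the full expressive power of dependence logic.

**Theorem 1.1.** *There are dependency atoms $\mathsf{tab}_1,\mathsf{tab}_2,\dots$, each definable in independence logic, whose logic $\mathsf{FO}(\mathsf{tab})$ has the following properties.*

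1. *Its Boolean closure $\mathcal B(\mathsf{FO}(\mathsf{tab}))$ has a sound and complete proof system and is compact for vocabularies of any size. The system remains complete if arbitrary formulas of dependence or independence logic are allowed as premises.*
2. *On finite structures with built-in $<$ and $\mathrm{BIT}$, the sentences of $\mathsf{FO}(\mathsf{tab})$ define exactly the classes in* NP.

Entailment refers to all structures, so there is no conflict with Trakhtenbrot's theorem. The built-in arithmetic cannot be weakened to an order (Proposition 6.2).

The proof system lifts the Hilbert system for $\mathsf{FO}$, applied to a weak set theory. Its soundness is immediate. The difficulty is completeness: if $\varphi$ is not derivable, we obtain a nonstandard model that contains no witness for $\varphi$, but a witness may still exist outside the model. Our atoms force every witness to be presented as the table of a low-degree polynomial, the encoding used in probabilistically checkable proofs [1]. We then construct models that already contain every such table.

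This strategy comes from Shelah's work on compact second-order quantifiers. These range over branches of trees [22], isomorphisms of ordered fields [19], and automorphisms of Boolean algebras [23, 24]. We borrow two ideas in particular. From Mekler and Shelah [19] we take the passage through pointwise definability inside a model of set theory. From [22, 24] we take chains of models whose filtrations cohere modulo clubs and obey promises on stationary sets. The constant-sequence case of our principle (G1) below is close to Shelah's results on pseudofinite Boolean algebras. An automorphism of a finite Boolean algebra, however, is only a permutation of logarithmically many atoms. What is new here is a pair of gluing principles that together reach witnesses of polynomial length.

Section 2 fixes notation and the proof system. Section 3 defines the atoms and proves that they capture NP. Section 4 constructs the models, and Section 5 proves completeness. Section 6 treats second-order logic and the role of BIT. Two routine proofs are in the appendix.

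## 2 Preliminaries

### 2.1 Team logic

A *team* in a structure $\mathcal A$ with domain $A$ is a set $T$ of assignments $s\colon\{x_0,x_1,\dots\}\to A$. We write $T(\bar x)=\{s(\bar x)\mid s\in T\}$. An *$x$-variant* of $s$ is an assignment that differs from $s$ at most at $x$. The lax semantics is as follows.

- For $\alpha\in\mathsf{FO}$, $T\vDash\alpha$ if every $s\in T$ satisfies $\alpha$.
- The connectives $\sim$ and $\wedge$ are Boolean negation and conjunction.
- $T\vDash\varphi\otimes\psi$ if $T=T'\cup T''$ with $T'\vDash\varphi$ and $T''\vDash\psi$.
- $T\vDash\forall x\,\varphi$ if the team of all $x$-variants of members of $T$ satisfies $\varphi$.
- $T\vDash\exists x\,\varphi$ if $\varphi$ holds in some team that consists of $x$-variants of members of $T$ and contains an $x$-variant of each member.

A *dependency atom* [17] has the form $\mathsf d(\bar x_1;\dots;\bar x_e)$. It holds in $T$ if $(A,T(\bar x_1),\dots,T(\bar x_e))$ belongs to a given isomorphism-closed class. It is a *$\Sigma^1_1$-atom* if this class is $\Sigma^1_1$-definable, as is the case for dependence and independence atoms. Every $\Sigma^1_1$-atom that holds in the empty team is definable in independence logic [7].

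For a family $\mathcal D$ of atoms, $\mathsf{FO}(\mathcal D)$ is the closure of $\mathsf{FO}$ and $\mathcal D$ under $\wedge,\otimes,\exists,\forall$. The closure of a logic $\mathcal L$ under $\sim$ and $\wedge$ is $\mathcal B(\mathcal L)$. Satisfaction depends only on the restriction of the team to the variables of the formula. A sentence is true in a structure if the non-empty teams satisfy it.

A *run* of $\varphi\in\mathsf{FO}(\mathcal D)$ on $T$ assigns a team to each node of the syntax tree, whose leaves are first-order formulas and atoms. The root receives $T$. The teams at a node and its children are related as in the clauses above, and the first-order leaves are satisfied. The run is *accepting* if the atoms are satisfied too. Thus $T\vDash\varphi$ if and only if an accepting run exists.

### 2.2 The proof system

Let $\mathsf Z$ be the following theory in the vocabulary $\{\in,\prec\}$. It has the axioms of extensionality, pairing, union, power set and infinity, and separation for all formulas. It also says that $\prec$ is a linear order in which every non-empty definable class has a least element.

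For a vocabulary $\tau$, the theory $\mathsf Z_\tau$ adds constants for a domain, for the symbols of $\tau$, and for a team. Its additional axioms say that these constants form a $\tau$-structure and a team in it. For a team formula $\varphi$ with $\Sigma^1_1$-atoms, let $\ulcorner\varphi\urcorner$ be the set-theoretic sentence, obtained by writing out the semantic clauses, which says that this team satisfies $\varphi$.

The system $\mathsf{HZ}$ consists of a Hilbert system $\mathsf H$ for first-order logic, the axioms of $\mathsf Z_\tau$, and the rules
$$\frac{\varphi}{\ulcorner\varphi\urcorner}\qquad\qquad\frac{\ulcorner\varphi\urcorner}{\varphi}.$$
So $\Phi\vdash\varphi$ means that $\ulcorner\varphi\urcorner$ is derivable in $\mathsf H$ from $\mathsf Z_\tau\cup\{\ulcorner\psi\urcorner\mid\psi\in\Phi\}$. For decidable $\tau$, this is a proof system in the sense of [18].

**Proposition 2.1.** *$\mathsf{HZ}$ is sound.*

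*Proof.* A given structure and team belong to $V_\theta$ for some limit ordinal $\theta>\omega$. With any well-order as $\prec$, they turn $V_\theta$ into a model of $\mathsf Z_\tau$. In this model $\ulcorner\varphi\urcorner$ holds exactly if the team satisfies $\varphi$. ∎

### 2.3 Nonstandard models

Let $M\vDash\mathsf Z_\tau$. We identify an element of $M$ with its set of $M$-members, and likewise for tuples, relations and functions. Objects that arise in this way are *internal*. A definable subset of an internal set is internal. "Finite" means really finite, and "$M$-finite" means finite in the sense of $M$. We use *overspill*: if $M$ has nonstandard numbers, then a definable set that contains all standard numbers also contains a nonstandard one.

The order $\prec$ provides definable Skolem functions. Hence the definable closure $\langle A\rangle$ of a set $A$ is an elementary submodel. A *term over $A$* is a function definable with parameters from $A$. All models in Section 4 are elementary submodels of a sufficiently saturated and homogeneous model $\mathfrak C$.

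A set $X$ is *$A$-invariant in $I$* if any two elements of $I$ with the same type over $A$ are both in $X$ or both outside $X$. If $I$ is the whole model, we omit it.

## 3 The table atoms

### 3.1 Scaffolds and tables

We first isolate the properties of low-degree polynomials that the completeness proof needs. The example to keep in mind is $P=F^m$ for a small field $F$, with coordinate subspaces as blocks.

We use a fixed finite relational vocabulary $\sigma$ that includes symbols $<$ and $\mathrm{BIT}$. A $\sigma$-structure describes a set $P$ of *points*, a subset $F\subseteq P$, an operation $+$, and a set $L$ of *levels*. It also describes four families, whose members are named by elements:

- *blocks* and *views*, which are subsets of $P$;
- *lines*, which are functions $F\to P$;
- *codes*, which are subsets of $P\times F$.

A set $W\subseteq P\times F$ is *locally coded* if $W\cap(v\times F)$ is a code for every view $v$. This applies to partial functions, and to sets $Z\subseteq F$, which we identify with the identity function on $Z$.

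We fix two first-order formulas $\mathrm{low}(p)$ and $\mathrm{few}(Z,k)$, to be specified in Lemma 3.4. A function $p\colon F\to F$ is *low* if it is locally coded and satisfies $\mathrm{low}(p)$. A set $Z\subseteq F$ is *$k$-thin* if it is locally coded and satisfies $\mathrm{few}(Z,k)$.

**Definition 3.1.** A *scaffold* is a $\sigma$-structure with the following properties.

- **(S1)** $L$ is linearly ordered with least element $0$, and every non-maximal level $k$ has a successor $k+1$. There are distinguished sets $U_0,U_1,U_2,U_3$, where $U_0$ is the universe and $U_3=L$. Distinct elements of $U_i$ have distinct sets of BIT-neighbours in $U_{i+1}$.
- **(S2)** $(P,+)$ is an abelian group. Each block is a subgroup and has a level, and $P$ is a block of level $0$. Each block of non-maximal level $k$ is a sum $V'+V''$ of two blocks of level $k+1$. The cosets of blocks of level $k$ are called *cells of level $k$*.
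- **(S3)** Translates of lines are lines. Any two points of a block lie on a line whose range is contained in that block.
- **(S4)** Each name of a view has a *tip*, which is a cell together with its level. Every point lies in a view with tip $(P,0)$. If $v$ has tip $(C,k)$, $C'\subseteq C$ is a cell of level $k+1$, and $z\in C'$, then some view with tip $(C',k+1)$ contains $v\cup\{z\}$.
- **(S5)** Every block of non-maximal level $k$ that contains $F$ includes a block of level $k+1$ that contains $F$.
- **(S6)** The empty set is $0$-thin, and $F$ is not $k$-thin for any level $k$.

These conditions form one first-order sentence. By (S1), an infinite scaffold has infinitely many levels.

**Definition 3.2.** A *defect* of a scaffold consists of a non-maximal level $k$, a $k$-thin set $Z$, and low functions $p\ne q$, such that $Z\cup\{a\in F\mid p(a)=q(a)\}$ is not $(k+1)$-thin. A scaffold without defects is *sound*. A *table* is a locally coded function $f\colon P\to F$ such that $f\circ\ell$ is low for every line $\ell$.

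Being a defect and being a table are both first-order conditions.

**Definition 3.3.** The atom $\mathsf{tab}_d$ takes two tuples $\bar x_R^+,\bar x_R^-$ of length $d\cdot\mathrm{ar}(R)$ for each $R\in\sigma$, and one tuple $\bar y$ of length $2d$. A team $T$ determines relations $S_R^\pm=T(\bar x_R^\pm)$ and $f=T(\bar y)$ on $A^d$. The atom holds in $T$ if the following implication is true:

> If $S_R^-$ is the complement of $S_R^+$ for every $R$, and $(A^d,(S^+_R)_{R\in\sigma})$ is a sound scaffold, then $f$ is a table of this scaffold.

Soundness is a universal second-order condition, and it occurs in the hypothesis. So $\mathsf{tab}_d$ is a $\Sigma^1_1$-atom. It holds in the empty team and is therefore definable in independence logic.

### 3.2 Capturing NP

Let $[N]=\{0,\dots,N-1\}$.

**Lemma 3.4.** *The formulas $\mathrm{low}$ and $\mathrm{few}$ can be chosen such that, for all large $N$, there are a sound scaffold $\mathcal S_N$ on $[N]$, elements $0\neq1$ of $F$, and an injection $\iota\colon[\lceil N^{1/400}\rceil]\to P$ with the following properties.*

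1. *They are first-order definable from $<$ and $\mathrm{BIT}$, uniformly in $N$. No relation of $\mathcal S_N$ is empty or full.*
2. *Every $\{0,1\}$-valued function on the domain of $\iota$ equals $f\circ\iota$ for some table $f$.*

*Proof.* Logarithms are binary. Put $b=\lfloor\log N\rfloor$, $w=\lceil\log b\rceil$ and $h=2^w$. Let $q$ be the least prime above $h^3$, so that numbers below $q$ fit into $4w$ bits. Let $m$ be the largest power of two with $mw\le b/100$, and put $D=m(h-1)$. The scaffold is as follows.

- $P=\mathbb F_q^m$, and $F=\mathbb F_q$ is identified with the first coordinate axis.
- The levels are $0,\dots,\log m$. The blocks of level $k$ are the coordinate subspaces given by the dyadic intervals of length $m/2^k$.
- The lines are the maps $t\mapsto x+ty$.
- A view is named by a cell $C_k$ of level $k$ and points $z_i\in C_i$ for $i\le k$, where $C_i$ is the unique cell of level $i$ containing $C_k$. The view is $\{z_0,\dots,z_k\}$, and its tip is $(C_k,k)$.
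- The codes are the partial functions from a view to $F$.
- $U_1=[b+1]$ and $U_2=[w+1]$.

To name a view, it suffices to give one point of $C_k$, the dyadic interval, and the $m/2^i$ free coordinates of each $z_i$. This takes at most $12mw+O(w)$ bits. A code needs $O(w^2)$ further bits, and a line needs $8mw$ bits. So all names fit into $[N]$.

Let $\mathrm{low}(p)$ say that $p$ is a polynomial of degree at most $D$, and let $\mathrm{few}(Z,k)$ say that $|Z|\le kD$. Appendix A shows that these conditions and the scaffold are first-order definable.

Conditions (S1)–(S5) follow from the construction, and every partial function $P\to F$ is locally coded. Condition (S6) holds because $D\log m<h^3<q$. The scaffold is sound because distinct polynomials of degree at most $D$ agree in at most $D$ places.

Let $\iota(i)\in[h]^m$ be the tuple of base-$h$ digits of $i$. This is possible since $h^m>2^{b/200}\geq N^{1/400}+1$. Every function on $[h]^m$ extends to a polynomial of degree below $h$ in each variable. Its total degree is at most $D$, so it is a table. ∎

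The next lemma is proved in Appendix A.

**Lemma 3.5.** *Let $\mathsf d$ be an atom with $e$ arguments, and let $\beta_1,\dots,\beta_e$ be first-order formulas. Let $\chi$ be a first-order sentence in which the new symbols $R_1,\dots,R_e$ occur only positively. Then some sentence of $\mathsf{FO}(\mathsf d)$ says: there are non-empty relations $R_i$, each contained in the relation defined by $\beta_i$, that satisfy both $\chi$ and $\mathsf d$.*

**Theorem 3.6.** *On finite structures with built-in $<$ and $\mathrm{BIT}$, the sentences of $\mathsf{FO}(\mathsf{tab})$ define exactly the classes in* NP.

*Proof.* An accepting run, together with witnesses for the $\Sigma^1_1$-atoms, can be guessed and checked in polynomial time.

Conversely, let a class in NP be given. By Fagin's theorem [5], it is defined on large structures by a sentence $\exists Y\psi$, where $Y$ has some arity $r$ and $\psi$ is first-order and in negation normal form. Put $d=400r$. In a structure of size $n$, identify $A^d$ with $[n^d]$ and $A^r$ with $[n^r]$. The relations $<$ and $\mathrm{BIT}$ on tuples are first-order definable [21]. Hence so are $\mathcal S_{n^d}$ and $\iota$.

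Apply Lemma 3.5 to $\mathsf{tab}_d$. Bound each $S_R^+$ by the corresponding relation of $\mathcal S_{n^d}$, bound $S_R^-$ by its complement, and leave $f$ unbounded. Let $\chi$ state the converse inclusions together with $\psi'$. Here $\psi'$ results from $\psi$ by replacing each literal $Y(\bar t)$ with $(\iota(\bar t),1)\in f$, and each literal $\neg Y(\bar t)$ with $(\iota(\bar t),0)\in f$.

The resulting sentence $\varphi$ says that some table of $\mathcal S_{n^d}$ satisfies $\psi'$. Such a table yields the witness $Y=\{\bar a\mid f(\iota(\bar a))=1\}$ for $\psi$. Conversely, every witness for $\psi$ yields such a table by Lemma 3.4.

To deal with small structures, use $(\alpha\wedge\gamma)\otimes(\neg\alpha\wedge\varphi)$. The first-order sentence $\alpha$ says that the structure is small, and $\gamma$ lists the small members of the class. ∎

## 4 Gluing internal functions

A family of functions with a common domain is *separated* if, for every finite subfamily, there is an argument at which its members take pairwise distinct values.

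**Theorem 4.1 (Gluing).** *Every model of $\mathsf Z_\tau$ has an $\aleph_1$-saturated elementary extension $M$ with the following two properties. In both, $F$ is an internal set and $f$ is an arbitrary function.*

**(G1)** *Let $(C_k)_{k\le K}$ be an internal descending sequence of sets with $K$ nonstandard, and let $f\colon C_0\to F$. Suppose that $(f(z_k))_{k\le K'}$ is internal for every internal sequence $(z_k)_{k\le K'}$ with $K'\le K$ and $z_k\in C_k$. Then $f{\restriction}C_k$ is internal for some standard $k$.*

**(G2)** *Let $G,H$ be internal and $f\colon G\times H\to F$. Suppose that all rows $f(a,\cdot)$ belong to an internal separated family $\mathcal P$, and all columns $f(\cdot,b)$ belong to an internal separated family $\mathcal Q$. Then $f$ is internal.*

We build $M$ as the union of a chain, prove a general definability criterion in it, and then derive both properties.

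### 4.1 An elementary chain

Put $\kappa=\aleph_2$, $\lambda=\kappa^+$ and $\Lambda=\{\delta<\lambda\mid\operatorname{cf}\delta=\kappa\}$. "For almost all $j$" means for all $j$ in some closed unbounded set (club) in $\kappa$. The nonstationary ideal on $\kappa$ is not $\kappa^+$-saturated [10]. That is, there are stationary sets $E_\delta\subseteq\kappa$, for $\delta\in\Lambda$, whose pairwise intersections are nonstationary. Fix such sets.

Let $M_0$ be an elementary extension of the given model, of size at least $\kappa+|\tau|$. A *filtration* of a model $N$ is a continuous increasing sequence $(A_j)_{j<\kappa}$ of elementary submodels that contain $M_0$ and have union $N$.

An element $x$ *surrounds* a model $A$ if $x$ is internally finite, every element of $A$ is a member of $x$, and $|x|\le n$ for every nonstandard number $n\in A$. Then $|x|$ is nonstandard, and $x$ surrounds every submodel of $A$. Let $\Gamma(x)$ be the partial type over $\mathfrak C$ saying that $x$ surrounds $\mathfrak C$. It is finitely satisfied by finite sets, and it is invariant under all automorphisms of $\mathfrak C$.

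**Lemma 4.2.** *Let $(B_\xi)$ be a well-ordered increasing chain of elementary submodels of $N$. Then some $s$ surrounds $N$ and satisfies $\langle B_\xi,s\rangle\cap N=B_\xi$ for all $\xi$.*

*Proof.* Start with $\Gamma(x)$. At step $\xi$, add all formulas $t(x)\ne c$, where $t$ is a term over $B_\xi$ and $c\in\mathfrak C\setminus B_\xi$. We show by induction that the type stays consistent.

The type $\Sigma$ built before step $\xi$ is invariant under $\operatorname{Aut}(\mathfrak C/B_\xi)$. Suppose that it implies $\bigvee_{k<r}t_k(x)=c_k$, with $t_k$ over $B_\xi$ and $c_k\notin B_\xi$. Realize $\Sigma$ by some $s$ in an extension of $\mathfrak C$.

Each $c_k$ has an infinite orbit under $\operatorname{Aut}(\mathfrak C/B_\xi)$. Neumann's lemma [20] says that finitely many points with infinite orbits can be moved simultaneously off any finite set. So some $g$ in this group moves every $c_k$ off $\{t_0(s),\dots,t_{r-1}(s)\}$. But by invariance, $\Sigma$ also implies $\bigvee_k t_k(x)=g(c_k)$, a contradiction.

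Finally, realize in $\mathfrak C$ the restriction of the resulting type to $N$. ∎

The next lemma provides *test sequences*. A term applied to a test element either disagrees with what terms produce from the earlier test elements, or yields an invariant set.

**Lemma 4.3.** *Let $(A_j)$ be a filtration of $N$. Suppose that each $A_i$ is contained in a $(2^{|A_i|})^+$-saturated model $R_i$, which in turn is contained in some $A_j$. Let $C$ be the club of limit ordinals $j$ such that $R_i\subseteq A_j$ for all $i<j$.*

*Then there are elements $x_j\in N$, for $j\in C$, such that $x_j$ surrounds $A_j$ and the following holds. Whenever $i<j<j'$ are in $C$, $t$ and $t'$ are terms over $A_i$, and $\pi$ is a complete type over $A_i$, then*

1. *some realization of $\pi$ in $R_i$ belongs to exactly one of $t(x_j)$ and $t'(x_{j'})$, or*
2. *$t'(x_{j'})$ is $R_i$-invariant in the set of realizations of $\pi$ in $A_{j'}$.*

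*Proof.* We construct $x_{j'}$ by recursion on $j'$. Starting with $\Sigma=\Gamma(x)$, go through all tuples $(i,j,t,t',\pi)$ in order of increasing $i$. For each $i$ there are at most $2^{|A_i|}$ tuples.

When such a tuple is treated, $\Sigma$ will consist of $\Gamma$ and formulas over a set $B$ with $A_i\subseteq B\subseteq R_i$ and $|B|\le 2^{|A_i|}$. In particular, $\Sigma$ is invariant under $\operatorname{Aut}(\mathfrak C/B)$.

Suppose that for some realization $z$ of $\pi$, both $z\in t'(x)$ and $z\notin t'(x)$ are consistent with $\Sigma$. By invariance and saturation we may take $z\in R_i$. Add to $\Sigma$ the formula that disagrees with $t(x_j)$ at $z$. This secures (1).

Otherwise, $\Sigma$ decides $z\in t'(x)$ for every realization $z$ of $\pi$. By invariance, the decision depends only on the type of $z$ over $B$. This secures (2).

At the end, extend $\Sigma$ to a complete type over $\mathfrak C$. Let $x_{j'}\in R_{j'}$ realize its restriction to $A_{j'}$. ∎

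For $j\notin C$ we put $x_j=\emptyset$.

**Lemma 4.4.** *There is a continuous elementary chain $(M_\alpha)_{\alpha<\lambda}$ with filtrations $(A^\alpha_j)_{j<\kappa}$, and there are test sequences $(x_j^\delta)_{j<\kappa}$ for the filtrations of the models $M_\delta$ with $\delta\in\Lambda$, such that:*

- **(a)** *If $\alpha<\beta$, then $A_j^\beta\cap M_\alpha=A_j^\alpha$ for almost all $j$.*
- **(b)** *If $\delta\in\Lambda$, then each $A_j^\delta$ is contained in $M_\alpha$ for some $\alpha<\delta$.*
- **(c)** *Some element of $M_{\alpha+1}$ surrounds $M_\alpha$. Each $A_j^\alpha$ is contained in a $(2^{|A_j^\alpha|})^+$-saturated elementary submodel of $A_{j+1}^{\alpha+1}$.*
- **(d)** *If $\delta\in\Lambda$ and $\delta\le\beta$, then for almost all $j\in E_\delta$,*
$$\langle A_j^\beta,x_j^\delta\rangle\cap M_\delta=\langle A_j^\delta,x_j^\delta\rangle.$$

*Proof.* Give $M_0$ the constant filtration.

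*Limit stages.* Let $(\beta_i)_{i<\theta}$ be increasing and cofinal in $\beta$, where $\theta=\operatorname{cf}\beta\le\kappa$. Put
$$A_j^\beta=\Big\langle M_0\cup\bigcup_{i<\min(j,\theta)}A_j^{\beta_i}\Big\rangle .$$
By (a) and diagonal intersection, for almost all $j$ the models $A_j^{\beta_i}$ in this union form a chain. For the same reason, any given instance of (a) or (d) holds, for almost all relevant $j$, in all sufficiently late members of this chain. It then passes to the union. Condition (b) holds because $A_j^\beta\subseteq M_{\beta_j}$ when $\theta=\kappa$.

If $\beta\in\Lambda$, then (a), (b) and (c) provide the models $R_i$ required by Lemma 4.3. That lemma gives $(x^\beta_j)$. Condition (d) is trivial for $\delta=\beta$.

*Successor stages.* Write $A_j=A_j^\beta$. List the ordinals $\delta\in\Lambda$ with $\delta\le\beta$ as $\delta_i$, in a sequence of length at most $\kappa$. For almost all $j$, there is at most one $i<j$ with $j\in E_{\delta_i}$. Put $u_j=x_j^{\delta_i}$ if there is exactly one such $i$, and $u_j=\emptyset$ otherwise.

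Choose a club $C'$ such that $u_j\in A_{j'}$ whenever $j<j'$ are in $C'$. The models $A_j$ and $\langle A_j,u_j\rangle$, for $j\in C'$, form a well-ordered chain. Apply Lemma 4.2 to this chain and $N=M_\beta$, and let $s$ be the resulting element.

For each $j<\kappa$ in turn, choose a tuple $d_j$ that enumerates a $(2^{|A_j|})^+$-saturated elementary extension of $A_j$. Choose it so that its type over $M_\beta\cup\{s\}\cup d_{<j}$ is finitely satisfiable in $A_j$. This is possible since $A_j$ is a model. Put
$$A_j^{\beta+1}=\langle A_j,s,d_{<j}\rangle,\qquad M_{\beta+1}=\bigcup_j A_j^{\beta+1}.$$
Then (c) holds.

Let $j\in C'$, and let $B$ be $A_j$ or $\langle A_j,u_j\rangle$. Suppose that $c\in M_\beta$ is the value of a term in $B$, $s$ and $d_{<j}$. By finite satisfiability, we can replace the entries from the tuples $d_i$, latest first, with elements of $A_j$. So $c\in\langle B,s\rangle\cap M_\beta=B$. Hence
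$$\langle B,s,d_{<j}\rangle\cap M_\beta=B .$$
Together with the induction hypothesis, the two choices of $B$ give (a) and (d). ∎

### 4.2 A criterion for definability

Let $M=\bigcup_{\alpha<\lambda}M_\alpha$. Call a subset of $M$ *small* if it is contained in some $A_j^\alpha$. Lemma 4.4 gives the following facts.

- Singletons are small. Countable unions and definable closures of small sets are small.
- If $A$ is small, then $A\cap M_\alpha$ is contained in some $A_j^\alpha$. If $\delta\in\Lambda$, then $A\cap M_\delta$ is contained in some $A_j^\alpha$ with $\alpha<\delta$.
- Every small set $A$ is contained in a small model that realizes all types over $A$. In particular, $M$ is $\aleph_1$-saturated.
- Every small model, and every $M_\alpha$, is surrounded by an element of $M$.

A partial function $\Theta$ on $M$ is *tame* if, for every $\alpha$, some term over $M$ agrees with $\Theta$ on $M_\alpha\cap\operatorname{dom}\Theta$. A tame function maps small sets to small sets.

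**Lemma 4.5.** *Suppose that for every $\alpha$, some term over $M$ agrees with $\Theta$ at all $x$ for which both $x$ and $\Theta(x)$ lie in $M_\alpha$. Then $\Theta$ is tame.*

*Proof.* Let $A$ be small, and suppose that $\Theta[A]$ is contained in no $M_\alpha$. Choose $\delta\in\Lambda$ such that $A\subseteq M_\delta$ and $\Theta[A]\cap M_\delta$ is contained in no $M_\alpha$ with $\alpha<\delta$. By assumption, $\Theta[A]\cap M_\delta\subseteq\langle A,c\rangle$ for some parameter $c$. So this set is small, which contradicts the second fact above.

Each $M_\alpha$ is a union of $\kappa$ small sets. Hence $\Theta[M_\alpha]\subseteq M_\beta$ for some $\beta\ge\alpha$, and the term for $\beta$ works on $M_\alpha$. ∎

The following lemma is the reason for the construction. Informally, a limit of a tame function is invariant.

**Lemma 4.6.** *Let $X\subseteq I\subseteq M$, where $I$ is invariant over a small set, and let $\Theta$ be tame. Suppose that for every small $A$ there is a small model $A^*$ such that every $x$ surrounding $A^*$ lies in $\operatorname{dom}\Theta$ and satisfies*
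$$\Theta(x)\cap I\cap A=X\cap A .$$
*Then $X$ is invariant in $I$ over a small set.*

*Proof.* There are stationarily many $\delta\in\Lambda$ with the following properties. The set $I$ is invariant over a small subset of $M_\delta$, and for all $\alpha<\delta$ and $j<\kappa$, both $\Theta[M_\alpha]$ and $(A_j^\alpha)^*$ are contained in $M_\delta$.

Fix such a $\delta$. Write $A_j=A_j^\delta$ and $x_j=x_j^\delta$, and let $C$ and $R_i$ be as in Lemma 4.3. For each small $A\subseteq M_\delta$ we can take $A^*\subseteq M_\delta$. Then $A^*\subseteq A_j$ for all large $j$, and therefore
$$\Theta(x_j)\cap I\cap A=X\cap A\quad\text{for all large }j\in C.\tag{1}$$

By tameness, a term over some $M_\beta$, with $\beta\ge\delta$, agrees with $\Theta$ on $M_\delta$. Its parameters lie in $A_j^\beta$ for all large $j$. By Lemma 4.4(d), for almost all $j\in E_\delta$,
$$\Theta(x_j)\in\langle A_j^\beta,x_j\rangle\cap M_\delta=\langle A_j,x_j\rangle .$$
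So $\Theta(x_j)=t_j(x_j)$ for a term $t_j$ over $A_j$. By continuity of the filtration and Fodor's lemma, there are $i\in C$ and an unbounded set $E\subseteq C$ such that $t_j$ is over $A_i$ for all $j\in E$. Increasing $i$, we may assume that $I$ is $A_i$-invariant.

Let $j<j'$ be large elements of $E$. By (1) with $A=R_i$, the sets $t_j(x_j)$ and $t_{j'}(x_{j'})$ agree on $I\cap R_i$. So the first alternative of Lemma 4.3 fails for every type over $A_i$ that is realized in $I$. Consequently, $\Theta(x_{j'})$ is $R_i$-invariant in $I\cap A_{j'}$.

Now let $z,z'\in I\cap M_\delta$ have the same type over $R_i$. Taking $j'$ large and applying (1) to $\{z,z'\}$ shows that $z\in X$ if and only if $z'\in X$. Thus $X$ is $R_i$-invariant in $I\cap M_\delta$.

The small set $R_i$ is contained in some $A_j^\alpha$ with $\alpha<\delta$. By Fodor's lemma on $\lambda$, and since $\kappa<\lambda$, one pair $(\alpha,j)$ works for unboundedly many $\delta$. Then $X$ is $A_j^\alpha$-invariant in $I$. ∎

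**Lemma 4.7.** *Let $A$ be a small model, let $I$ be $A$-invariant, and let $X\subseteq I$ be $A$-invariant in $I$. Let $J\subseteq I$ be defined by a partial type over a small set, and suppose that $J$ realizes every type over $A$ that is realized in $I$. If $X\cap J=Y\cap J$ for an internal $Y$, then $X=D\cap I$ for an $A$-definable $D$.*

*Proof.* Consider the types over $A$ realized in $J\cap Y$, and those realized in $J\setminus Y$. Both sets of types are closed, since $M$ realizes all types over small sets. They are disjoint by invariance. By compactness, an $A$-definable set $D$ contains the former and avoids the latter. By invariance again, $X=D\cap I$. ∎

Taking $J=I$ shows, in particular, that an internal $A$-invariant subset of an element of $A$ belongs to $A$.

### 4.3 Proving the gluing theorem

*Proof of* (G1). Put $I_0=\bigcap_{k\in\omega}C_k$ and $I=I_0\times F$, and let $X$ be the graph of $f{\restriction}I_0$. For $M$-finite $x$ of nonstandard size with $|x|^2\le K$, define
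$$\Theta(x)=f{\restriction}(x\cap C_{|x|^2}).$$

We first show that $\Theta$ takes internal values and is tame. Let $s$ be $M$-finite, and consider the $M$-finite sets $x\in s$ with $|s|\le|x|$ and $|x|^2\le K$. Go through them in order of increasing size, listing the elements of $x\cap C_{|x|^2}$ for each. An element listed for $x$ receives an index $k<|s|\cdot|x|\le|x|^2$, so it lies in $C_k$. By hypothesis, $f$ is internal on the set of listed elements. Taking $s=\{x\}$ shows that $\Theta(x)$ is internal. Taking $s$ to surround $M_\alpha$ shows that $\Theta$ is tame.

Let $B$ be a small model containing $F$ and the sequence $(C_k)_{k\le K}$, and let $x$ surround $B$. Then $x\in\operatorname{dom}\Theta$. For $z\in I_0\cap B$, the largest $k$ with $z\in C_k$ is a nonstandard number in $B$, and so is $\lfloor\sqrt k\rfloor$. Hence $|x|^2\le k$, and
$$I_0\cap B\subseteq x\cap C_{|x|^2}\subseteq I_0.\tag{2}$$
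So Lemma 4.6 applies, and $X$ is invariant in $I$ over a small model $A$ that contains $F$ and $(C_k)_{k\le K}$.

Now choose $B\supseteq A$ realizing all types over $A$, let $x$ surround $B$, and put $J=(x\cap C_{|x|^2})\times F$. By (2), Lemma 4.7 applies with $Y=\Theta(x)$. We obtain an internal relation $D\subseteq C_0\times F$ that agrees with the graph of $f$ over $I_0$.

Suppose that $f{\restriction}C_k$ is not internal for any standard $k$. Choose $z_k\in C_k$ such that the section $D[z_k]$ differs from $\{f(z_k)\}$. By $\aleph_1$-saturation, these points extend to an internal sequence $(z_k)_{k\le K'}$ with $K'\le K$ nonstandard and $z_k\in C_k$. By hypothesis, the set
$$\{k\le K'\mid D[z_k]\ne\{f(z_k)\}\}$$
is internal. It contains all standard numbers and therefore some nonstandard $k$. But then $z_k\in I_0$, a contradiction. ∎

*Proof of* (G2). Write $p_a=f(a,\cdot)$ and $q_b=f(\cdot,b)$. By overspill, there is a nonstandard $n$ such that every internal subfamily of $\mathcal P$ or $\mathcal Q$ of size at most $n$ is separated by a single argument.

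Let $s$ surround a model containing $M_\alpha$ and $n$, and let $b\in H$ separate $s\cap\mathcal P$. If $p_a\in M_\alpha$, then $p_a$ is the unique $p\in s\cap\mathcal P$ with $p(b)=q_b(a)$. This description is a term in $a$, with parameters $s,\mathcal P,b,q_b$. By Lemma 4.5, the map $a\mapsto p_a$ is tame. By symmetry, so is $b\mapsto q_b$.

Let $I=G\times H\times F$, and let $X$ be the graph of $f$. For $M$-finite $x$ with $|x|\le n$, let $b(x)$ be the $\prec$-least element of $H$ that separates $x\cap\mathcal P$. Define
$$\Theta(x)=\{(a,b',p(b'))\mid a\in G,\ b'\in H,\ p\in x\cap\mathcal P,\ p(b(x))=q_{b(x)}(a)\}.$$
This function is tame because $b\mapsto q_b$ is. Moreover,
$$\text{if }p_a\in x,\text{ then }\Theta(x)\text{ and }X\text{ contain the same triples with first entry }a.\tag{3}$$
The map $a\mapsto p_a$ sends small sets to small sets, so (3) verifies the hypothesis of Lemma 4.6. Hence $X$ is invariant over a small model $A$, which we may take to contain $G,H,F$ and $n$.

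Each row $p_a$ is then internal and $\langle A,a\rangle$-invariant. By the remark after Lemma 4.7, $p_a\in\langle A,a\rangle$.

Choose a small model $B\supseteq A$ realizing all types over $A$, and let $x$ surround $B$. Put
$$J=\{(a,b,c)\in I\mid\text{every element of }\langle A,a\rangle\text{ is a member of }x\}.$$
This set is defined by a partial type over $A\cup\{x\}$, and it contains $I\cap B$. By (3), $X\cap J=\Theta(x)\cap J$. Lemma 4.7 shows that $X$ is definable, and hence internal. ∎

This proves Theorem 4.1.

## 5 Completeness

**Theorem 5.1.** *Let $\varphi\in\mathcal B(\mathsf{FO}(\mathsf{tab}))$. Let each formula in $\Phi$ belong to $\mathcal B(\mathsf{FO}(\mathsf{tab}))$ or to $\mathsf{FO}(\mathcal D)$ for a family $\mathcal D$ of $\Sigma^1_1$-atoms. Then $\Phi\vDash\varphi$ if and only if $\Phi\vdash_{\mathsf{HZ}}\varphi$.*

Throughout this section, $M$ is a model as in Theorem 4.1. First-order statements about internal relations on an internal domain hold in $M$ exactly if they are true. We extend this agreement to the atoms and then to all formulas.

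### 5.1 Tables are internal

**Lemma 5.2.** *Let $\mathcal S$ be an internal scaffold.*

1. *Every locally coded partial function $F\to F$ is internal.*
2. *If $\mathcal S$ is sound, then every table of $\mathcal S$ is internal.*

*Proof.* Both claims are trivial if $\mathcal S$ is finite. Otherwise, by (S1), the levels $0,1,2,\dots$ all exist. By overspill, they continue internally up to a nonstandard $K$.

Induction inside $M$, using (S4), gives the following.

> **(V)** Let $(C_k)_{k\le K'}$ be an internal descending sequence of cells, where $C_0=P$ and $C_k$ has level $k$. Then every internal sequence of points $z_k\in C_k$ is contained in a single view.

On a view, a locally coded function is given by a code and is therefore internal.

For (1), condition (S5) yields such a sequence $(C_k)_{k\le K}$ of blocks, all containing $F$. So every internal sequence $(z_k)_{k\le K'}$ in $F$ with $K'\le K$ lies in a view. Make the given partial function total by adding a dummy value, and apply (G1) to the constant sequence $F,F,\dots$.

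For (2), let $V$ be a block. Let $\mathcal P_V$ be the internal family of all internal functions $g\colon V\to F$ such that $g\circ\ell$ is low for every line $\ell$ with range in $V$.

We claim that $\mathcal P_V$ is separated. It suffices to show that for any $r$ pairs $g_i\ne g_i'$ from $\mathcal P_V$, some point $y$ satisfies $g_i(y)\ne g_i'(y)$ for all $i$. By induction, choose $y_1$ for the first $r-1$ pairs, and choose $y_2$ for the last pair. By (S3), there is a line $\ell$ in $V$ through $y_1$ and $y_2$. For each $i$, the functions $g_i\circ\ell$ and $g_i'\circ\ell$ are distinct and low. Since $\mathcal S$ is sound, the union of their $r$ agreement sets is $r$-thin. By (S6), some $a\in F$ lies outside this union, and $y=\ell(a)$ proves the claim.

Let $f$ be a table, and let $z+V$ be a cell of standard level $k$. Suppose that $f$ is internal on every subcell of level $k+1$. Write $V=V'+V''$ as in (S2), and consider
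$$f'\colon V'\times V''\to F,\qquad f'(a,b)=f(z+a+b).$$
Its rows and columns are internal. Since translates of lines are lines, they belong to $\mathcal P_{V''}$ and $\mathcal P_{V'}$, respectively. By (G2), $f'$ is internal. Hence $f$ is internal on $z+V$.

Consequently, if $f$ were not internal, there would be cells $P=C_0\supseteq C_1\supseteq\cdots$ of levels $0,1,\dots$ such that $f$ is internal on none of them. By saturation, they extend to an internal descending sequence of cells of nonstandard length. By (V), the hypothesis of (G1) holds for this sequence and $f$. So $f$ is internal on some $C_k$ with $k$ standard, a contradiction. ∎

**Corollary 5.3.** *An internal scaffold is sound if and only if it is sound in the sense of $M$. An internal team satisfies $\mathsf{tab}_d$ if and only if it does so in the sense of $M$.*

*Proof.* By Lemma 5.2(1), every defect is internal. All other conditions in Definition 3.3 are first-order. ∎

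### 5.2 Accepting runs can be made internal

The team that reaches an atom need not be internal, and neither need the scaffold that it describes. We repair a run one atom at a time, by passing to greatest runs. Maximal teams are used in a similar way by Galliani [9] for upward closed atoms.

**Lemma 5.4.** *Let $\varphi\in\mathsf{FO}(\mathsf{tab})$. Let $T$ be an internal team, on the variables of $\varphi$, in an internal structure. Then $T\vDash\varphi$ if and only if this holds in the sense of $M$.*

*Proof.* By Corollary 5.3, an internal run is accepting exactly if $M$ regards it as accepting. So it suffices to turn an arbitrary accepting run $\rho$ into an internal one.

Suppose that an internal set $W_i$ of assignments is given for each occurrence $i$ of an atom. A run *respects* $W$ if its team at each $i$ is contained in $W_i$. Call an assignment $s$ *safe* for a subformula if $s$ satisfies it in Tarski semantics, reading $\otimes$ as disjunction and occurrence $i$ as "$s\in W_i$". In a run that respects $W$, every assignment is safe for the node at which it occurs.

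Define teams from the root downwards, starting with $T$. The child of a connective receives all members of its parent's team that are safe for the child. The child of a quantifier on $x$ receives all $x$-variants of members of its parent's team that are safe for the child. If some run respects $W$, then this defines a run $\rho_W$ that respects $W$ and contains every such run node by node. It is definable from $T$ and $W$, so it is internal.

Initially, let each $W_i$ contain all assignments. We maintain that $\rho$ respects $W$. If $\rho_W$ is accepting, we are done.

Otherwise, choose an occurrence $i$ at which $\rho_W$ fails. The relations $\hat S_R^\pm$ that $\rho_W$ produces there are internal and complementary, and they describe a sound scaffold. Let $S_R^\pm\subseteq\hat S_R^\pm$ and $f$ be the relations that $\rho$ produces at $i$. There are two cases.

*Case 1: one of these inclusions is proper.* Then some tuple $\bar a$ lies in neither $S_R^+$ nor $S_R^-$, for some $R$. Redefine $W_i$ as the set of assignments that give the value $\bar a$ to neither $\bar x_R^+$ nor $\bar x_R^-$. No subset of $W_i$ produces complementary relations, so every subset satisfies the atom.

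*Case 2: all these inclusions are equalities.* Since $\rho$ is accepting, $f$ is a table of a sound internal scaffold. By Lemma 5.2(2), $f$ is internal. Redefine $W_i$ as the set of assignments whose values on $\bar x_R^\pm$ and $\bar y$ lie in $S_R^\pm$ and $f$, respectively. Every team between $\rho$'s team at $i$ and $W_i$ produces the same relations as $\rho$, and so it satisfies the atom.

In both cases $W_i$ is internal, $\rho$ still respects $W$, and occurrence $i$ never fails again. After finitely many steps, $\rho_W$ is accepting. ∎

*Proof of Theorem 5.1.* Soundness is Proposition 2.1. Suppose that $\Phi\nvdash\varphi$. Then
$$\mathsf Z_\tau\cup\{\ulcorner\psi\urcorner\mid\psi\in\Phi\}\cup\{\neg\ulcorner\varphi\urcorner\}$$
is consistent, so it has a model $M$ as in Theorem 4.1.

The constants of $M$ determine a $\tau$-structure $\mathcal A$. Restricting the assignments of the distinguished team to the standard variables gives a team $T$ in $\mathcal A$. The restriction of $T$ to any finite set of variables is internal.

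By Lemma 5.4, a formula $\psi\in\mathcal B(\mathsf{FO}(\mathsf{tab}))$ holds in $(\mathcal A,T)$ exactly if $M\vDash\ulcorner\psi\urcorner$. For a premise $\psi\in\mathsf{FO}(\mathcal D)$, the model $M$ contains an accepting run together with witnesses for its $\Sigma^1_1$-atoms. These are also witnesses outside $M$. Thus $(\mathcal A,T)$ satisfies $\Phi$ but not $\varphi$. ∎

No bound on the size of $\tau$ was used, and derivations are finite. So Theorem 5.1 also gives compactness. Together with Theorem 3.6, this proves Theorem 1.1.

## 6 Second-order logic and the role of BIT

Table quantifiers can also be nested under negation. Let $\mathsf{SO}(\mathsf{tab})$ be the least set of second-order formulas that contains the atomic formulas and is closed under the first-order operations and the construction
$$\exists f\,\big(\mathcal S\text{ is a sound scaffold}\ \wedge\ f\text{ is a table of }\mathcal S\ \wedge\ \psi\big).$$
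Here $\mathcal S$ is described by first-order formulas on $d$-tuples, which may have free variables other than $f$. This is a decidable fragment of second-order logic, and we give it the standard semantics.

**Theorem 6.1.** *$\mathsf{SO}(\mathsf{tab})$ is axiomatizable and compact. On finite structures with built-in $<$ and $\mathrm{BIT}$, it captures the polynomial hierarchy.*

*Proof.* Define $\ulcorner\varphi\urcorner$ and $\mathsf{HZ}$ as before, and let $M$ be as in Theorem 4.1. By induction on formulas, truth agrees with truth in $M$ whenever the free variables have internal values. The step for the table quantifier is Lemma 5.2 together with Corollary 5.3. Completeness and compactness follow as in Theorem 5.1.

Second-order logic captures the polynomial hierarchy [25]. On large finite structures, Lemma 3.4 lets us replace each quantifier $\exists Y$ by a table quantifier, and each atom $Y(\bar t)$ by $f(\iota(\bar t))=1$. Small structures are handled in first-order logic. ∎

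A built-in order would not suffice for Theorem 1.1 or Theorem 6.1.

**Proposition 6.2.** *Let $\mathcal L$ be an isomorphism-invariant logic that contains $\mathsf{FO}$ and is closed under Boolean connectives and renaming. Suppose that a sentence $\varepsilon(Q)$ of $\mathcal L$ says, on finite linear orders with a unary predicate $Q$, that $|Q|$ is even. Then $\mathcal L$ is not compact.*

*Proof.* Consider the theory of a discrete order with endpoints and an element $c$ that has infinitely many elements on either side. Add $Q=\{x\mid x\le c\}$, $Q'=\{x\mid x<c\}$, $\varepsilon(Q)$ and the negation of $\varepsilon(Q')$. Every finite subset of this theory has a finite model.

In a model of the whole theory, the elements at finite distance from $c$ form a copy of $\mathbb Z$. Shifting this copy by one is an automorphism of the order that maps $Q'$ onto $Q$. This contradicts isomorphism invariance. ∎

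## 7 Conclusion

An axiomatizable team logic need not collapse to $\mathcal B(\mathsf{FO})$, and it need not be elementary. On finite structures with BIT, its sentences can express everything that sentences of dependence logic can. In particular, the first-order conclusions in the theorem of Kontinen and Väänänen can be replaced by a class of conclusions that captures NP.

The atoms $\mathsf{tab}_d$ were designed for this purpose, and our definition of them is $\Sigma^1_1$ because it refers to defects. We do not know whether first-order definable atoms can achieve the same result. Moreover, $\mathsf{HZ}$ passes through set theory. It would be interesting to find an equivalent system whose axioms are schemes in the connectives of team logic, as in [18].

## Appendix A: Proof details for Section 3

*Definability in Lemma 3.4.* We use two facts about first-order logic on $([N],<,\mathrm{BIT})$. It defines addition and multiplication [14]. For each fixed $c$, it also defines the cardinality of any definable set of size at most $(\log N)^c$ [3].

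Store a point as $m$ fields of $4w$ bits, and store the other names by concatenating their components. The first fact makes the parameters $b,w,h,q,m,D$, the extraction of bit fields, and coordinatewise arithmetic definable. Hence the scaffold and $\iota$ are definable. The second fact gives $\mathrm{few}$.

A function $p\colon\mathbb F_q\to\mathbb F_q$ has degree at most $D$ if and only if
$$\sum_{a\in\mathbb F_q}p(a)\,a^j=0\qquad\text{for all }0\le j<q-1-D,$$
where $0^0=1$. Indeed, this sum is the negative of the coefficient of degree $q-1-j$.

The power $a^j$ is definable by guessing the intermediate results of repeated squaring, which occupy $O(w^2)$ bits. The sum is the cardinality, modulo $q$, of
$$\{(a,u)\in[q]^2\mid u<(p(a)a^j\bmod q)\}.$$
This set has at most $q^2$ elements, so the second fact gives $\mathrm{low}$. ∎

*Proof of Lemma 3.5.* Write $\chi$ as $\bar Q\bar z\,\vartheta$, with $\vartheta$ quantifier-free and in negation normal form. Let $R_{i(1)}(\bar t_1),\dots,R_{i(l)}(\bar t_l)$ be the occurrences of the new symbols in $\vartheta$. Obtain $\vartheta'$ by replacing the $j$-th occurrence with $\bar t_j=\bar w_j$. The required sentence is
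$$\bar Q\bar z\ \exists\bar w_1\cdots\bar w_l\ \forall\bar u_1\cdots\bar u_e\ \exists\bar v_1\cdots\bar v_e\ \big(\gamma\wedge\mathsf d(\bar v_1;\dots;\bar v_e)\big),$$
where $\gamma$ is the first-order formula
$$\vartheta'\wedge\bigwedge_i\beta_i(\bar v_i)\wedge\bigwedge_j\big(\bar u_{i(j)}=\bar w_j\to\bar v_{i(j)}=\bar w_j\big).$$

Suppose that this sentence is true. Let $R_i$ be the set of values of $\bar v_i$ in the final team. These relations are non-empty, obey the bounds $\beta_i$, and satisfy $\mathsf d$. The last conjunct of $\gamma$ puts every value of $\bar w_j$ into $R_{i(j)}$. By positivity, every assignment in the final team satisfies $\vartheta$, so $\chi$ holds.

Conversely, let suitable relations $R_i$ be given. Choose the existential variables among $\bar z$ by Skolem functions for $\chi$. Let $\bar w_j$ be the value of $\bar t_j$ if that value lies in $R_{i(j)}$, and any member of $R_{i(j)}$ otherwise. Let $\bar v_i$ be $\bar u_i$ if $\bar u_i\in R_i$, and any member of $R_i$ otherwise. Then $\gamma$ holds by positivity, and the values of $\bar v_i$ form exactly $R_i$. ∎
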